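\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{mathptmx}

\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\begin{document}

\title{Cubic graphs with most automorphisms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Graphs in this article are finite, connected and simple, unless they are called
multigraphs. As in \cite{ov}, the {\em genus} of a graph with $e$ edges and $v$
vertices is $e-v+1$, so a cubic graph $G$ of genus $g$ has $2g-2$ vertices.
Wormald \cite{wormald} proved that $|\Aut G|$ divides $3(g-1)2^{g-1}$, and van
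Opstall and Veliche \cite{ov} went on to find the largest value of $|\Aut G|$.
We give a short, self-contained proof of their theorem.

Call the numbers $2^m$ and $3\cdot 2^m$ ($m\geq 0$) {\em basic}. Let $l(g)$ be
the least number of terms in an expression of $g$ as a sum of basic numbers,
and let $o(g)=g-l(g)$.

\begin{thm}[Main Theorem]\label{main}
For $g\geq 9$, the largest order of the automorphism group of a cubic graph of
genus $g$ is $c(g)\cdot 2^{o(g)}$. Here, with $s\in\{0,1,2\}$ and $m,p\geq 0$:
\begin{itemize}
\item $c(g)=3$ if $g=9\cdot 2^m+s$ and $g\notin\{10,11,19,20,38\}$;
\item $c(g)=\frac32$ if $g\in\{10,11,19,20,38\}$, if $g=3\cdot 2^m+s$ with
$m\geq 2$, or if $g=9(2^m+2^p)+s$ with $m\geq p+5$ and either $s=0$ or $p>s$;
\item $c(g)=\frac54$ if $g=5\cdot 2^m+1$ with $m\geq 2$, or if
$g=15\cdot 2^m+1$ with $m\geq 1$;
\item $c(g)=1$ in all other cases.
\end{itemize}
\end{thm}

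This is the theorem of \cite{ov} with two necessary corrections. The statement
there (we refer to the arXiv version) gives $c(g)=1$ for $g=31$, and also for
the genera $9(2^m+2^p)+s$ listed above with $s=1,2$. Graphs constructed in
\cite{ov} itself exceed that bound. For instance, a pentagon carrying five
branches of genus six has $10\cdot 32^5=\frac54\cdot 2^{o(31)}$ automorphisms.
In every other genus the two statements agree.

The proof in \cite{ov}, the only earlier one known to us, deletes a smallest
orbit of edges and argues by induction. It needs a series of surgeries to keep
the graphs simple, a uniqueness theorem proved alongside the bound, tables of
small cubic graphs, and the theorems of Tutte \cite{tutte47,tutte59} and
Goldschmidt \cite{gold} on edge-transitive graphs. We use none of these.

Instead we cut the graph only along sets of one or two edges. This leaves an
invariant core with smaller pieces attached, and the exceptional genera appear
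when three or five pieces are arranged symmetrically. The real work is to bound
the symmetry of a 3-connected core. For this we sort the edges by the orders of
their stabilizers, and find that each factor of two in a stabilizer accounts
for about four vertices. The same count gives the following.

\begin{thma}
A 3-connected cubic graph with $n\geq 16$ vertices has fewer than
$n\cdot 2^{n/4}$ automorphisms.
\end{thma}

Theorem A was conjectured by McKay \cite[\S 8.1]{iml}, who notes that the
vertex-transitive case follows from work of Poto\v{c}nik, Spiga and Verret
\cite{psv} together with computation. We know of no earlier proof in general.

Several ingredients are borrowed. The extremal graphs, and the idea of carrying
a bound for rooted graphs through the induction, come from \cite{ov}. Fixing a
growing connected subgraph is a standard way to bound a group; see
\cite{wormald,klt,ov}. The use of $s$-arcs in Lemma \ref{transitive} goes back
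to Tutte \cite{tutte47}. The decomposition in Section 5 is a simple case of the
cactus of Dinits, Karzanov and Lomonosov \cite{dkl}, and passing to a central
3-connected part is familiar from Babai's work on planar graphs (see
\cite{fkkn}). What we believe to be new is the count in Lemma \ref{clusters}
and Proposition \ref{quarter}.

\section{Technicalities}

We set $l(0)=o(0)=0$. Clearly $l(2x)\leq l(x)$ and $l(x+y)\leq l(x)+l(y)$. Hence
$o(x+y)\geq o(x)+o(y)$, and $o$ is nondecreasing.

\begin{lem}\label{digits}
We have $l(x)=\sum\lceil r/2\rceil$, where $r$ ranges over the lengths of the
maximal runs of ones in the binary expansion of $x$. In particular,
$2^{l(x)}\leq 2\sqrt{x}$ for $x\geq 1$.
\end{lem}

\begin{proof}
Among the shortest expressions of $x$, take one with the fewest terms divisible
by three. If two terms shared a binary digit, then up to a common power of two
they would be $(1,1)$, $(1,3)$, $(3,3)$, $(2,3)$ or $(3,6)$. The first three
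pairs have basic sums, and the last two could be replaced by $(1,4)$ and
$(1,8)$. So the terms partition the ones of $x$ into single digits and adjacent
pairs, which gives the formula. If $x$ has $d$ digits, it follows that
$l(x)\leq (d+1)/2\leq 1+\frac12\log_2x$.
\end{proof}

Let $\nu(N)$ denote the exponent of two in $N!$.

\begin{lem}\label{ineq}
The following inequalities hold.
\begin{enumerate}[(a)]
\item $o(Nh)\geq No(h)+\nu(N)$ for $N,h\geq 1$.
\item $2^{\nu(N)}\geq N$ for $N\neq 3$, and $2^{\nu(N)}\geq 2N$ for $N=4$ and
for $N\geq 6$.
\item $o(b)\geq\lfloor b/2\rfloor+1$ for $b\geq 3$, strictly for $b\geq 6$.
\item $(2g-2)\,2^{(g-1)/2}\leq 2^{o(g)}$ for $g\geq 12$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Legendre's formula, $N$ is a sum of $N-\nu(N)$ powers of two. Thus
$l(Nh)\leq (N-\nu(N))\,l(h)\leq Nl(h)-\nu(N)$.

(b) For $N=4$ and $N\geq 6$ we have $\nu(N)\geq\lfloor N/2\rfloor+1$ and
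$2^{\lfloor N/2\rfloor}\geq N$. For $N=1,2,5$ we have $2^{\nu(N)}=1,2,8$.

(c) The values $o(3),\dots,o(7)$ are $2,3,3,5,5$. For $b\geq 8$ we have
$l(b)\leq 1+\frac12\log_2b<b/2-1$.

(d) The claim is that $(g-1)2^{l(g)}\leq 2^{(g-1)/2}$. This follows from
$l(g)\leq 2$ for $g=12,13,14$, and from $2^{l(g)}\leq 2\sqrt g$ for $g\geq 15$.
\end{proof}

\section{Eliminating 3-connected graphs}

In this section $H$ is a 3-edge-connected cubic graph with $n$ vertices and
genus $b=n/2+1$. (For cubic graphs, 3-edge-connected and 3-connected mean the
same.) An {\em arc} is a directed edge, and $\Gamma_v$ is the stabilizer of $v$
in a group $\Gamma$.

Suppose that $P\leq\Aut H$ fixes both ends of an edge $e_1$. List the vertices
as $v_1,\dots,v_n$, so that $v_1$ is an end of $e_1$ and each later $v_i$ is
joined to an earlier vertex by an edge $e_i$. Let $P_i$ be the subgroup of $P$
fixing all neighbors of $v_1,\dots,v_i$. We call
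\[
P=P_0\geq P_1\geq\dots\geq P_n=1
\]
the {\em chain} of $P$. Since $P_{i-1}$ fixes both ends of $e_i$, the index
$[P_{i-1}:P_i]$ is two if $P_{i-1}$ interchanges the other two edges at $v_i$,
and one otherwise. In the first case we say that the chain {\em drops} at
$v_i$. In particular, $|P|$ is a power of two.

Given $\Gamma\leq\Aut H$, define the {\em weight} of an edge to be the order of
the subgroup of $\Gamma$ fixing both its ends. All weights are powers of two.
Assume for the moment that
\begin{equation}\label{intrans}
\mbox{no $\Gamma_v$ is transitive on the three edges at $v$.}
\end{equation}
Then there are two kinds of vertices. At a {\em flat} vertex $v$, the group
$\Gamma_v$ fixes all three edges, and each has weight $|\Gamma_v|$. At a
{\em fork} $v$, it fixes one edge, the {\em stem}, of weight $|\Gamma_v|$, and
interchanges the other two, of weight $|\Gamma_v|/2$.

\begin{defn}
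The {\em cluster} of a fork $v$ is the component containing $v$ of the subgraph
formed by the edges of weight less than $|\Gamma_v|$. We call $v$ a {\em gate}
of this cluster.
\end{defn}

Thus each fork is a gate of exactly one cluster. Any two clusters are
vertex-disjoint or nested, $\Gamma$ permutes the clusters, and $\Gamma_u$
preserves every cluster containing $u$. Let $C$ be the cluster of $v$, and let
$u$ be a vertex of $C$. If all three edges at $u$ lie in $C$, then
$|\Gamma_u|<|\Gamma_v|$. Otherwise $u$ is a fork with
$|\Gamma_u|\geq|\Gamma_v|>|\Gamma_u|/2$, so $|\Gamma_u|=|\Gamma_v|$. In that
case $u$ is a gate of $C$, and its stem is its only edge outside $C$.

\begin{lem}\label{clusters}
If $\Gamma$ satisfies (\ref{intrans}) and has $\kappa$ clusters, then every
weight is at most $2^\kappa$.
\end{lem}

\begin{proof}
Working from the smallest clusters outward, choose a spanning tree of $H$ that
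contains a spanning tree of each cluster. Given an edge $e_1$, root the tree at
an end $v_1$ of $e_1$. List the vertices with parents before children, and for
$i>1$ let $e_i$ join $v_i$ to its parent. The chain of the subgroup fixing both
ends of $e_1$ can drop at $v_i$ only if $v_i$ is a fork with stem $e_i$. Then
$e_i$ is not in the cluster of $v_i$, so $v_i$ is the unique vertex of that
cluster nearest to the root in the tree. Hence there is at most one drop per
cluster.
\end{proof}

\begin{prop}\label{quarter}
At most $2^{\lfloor (n+2)/4\rfloor}=2^{\lfloor b/2\rfloor}$ automorphisms of
$H$ fix both ends of a given edge.
\end{prop}

\begin{proof}
These automorphisms form a 2-group $\Gamma$, which therefore satisfies
(\ref{intrans}). It suffices to show that $4\kappa\leq n+2$.

Every edge leaving the vertex set of a cluster is the stem of one of its gates.
By 3-edge-connectivity, a cluster with fewer than three gates contains every
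vertex. So it is $H$ minus one edge, and it has two gates. Since clusters that
meet are nested, at most one cluster is of this kind. Call a cluster with
exactly three gates {\em narrow}. If there are $\kappa_3$ narrow clusters, then
there are at least $4\kappa-\kappa_3-2$ forks. It remains to find $\kappa_3$
flat vertices. They are supplied by the following claim, applied to the maximal
narrow clusters.

{\em A narrow cluster $C$ contains more flat vertices than narrow clusters,
counting $C$ itself.}

The setwise stabilizer $\Gamma_C$ is a 2-group, so it fixes one of the three
gates. The stabilizers of the gates lie in $\Gamma_C$ and have equal orders, so
all three equal $\Gamma_C$. Every other vertex of $C$ has a smaller stabilizer.
So does every narrow cluster properly inside $C$, since its stabilizer is that
of its own gates. All these vertices and clusters are therefore moved by
$\Gamma_C$.

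If $C$ properly contains narrow clusters, there are thus at least two maximal
ones. They are disjoint, and by induction each has a surplus of at least one
flat vertex. This proves the claim for $C$.

Otherwise we need two flat vertices in $C$. It is enough to find one, since
$\Gamma_C$ moves it. Consider the graph whose nodes are the orbits of
$\Gamma_C$ on the vertices of $C$, two being adjacent when an edge of $C$ joins
them. It is connected. If all vertices of $C$ were forks, each node would have
at most two neighbors, and the three gates would be nodes with at most one. No
path or cycle has three such nodes.
\end{proof}

\begin{cor}\label{orbit}
If $\Delta\leq\Aut H$ has an orbit of $N$ edges, then
$|\Delta|\leq 2^{o(b)+\nu(N)}$.
\end{cor}

\begin{proof}
Proposition \ref{quarter} and Lemma \ref{ineq}(c) give
$|\Delta|\leq 2N\cdot 2^{\lfloor b/2\rfloor}\leq N\cdot 2^{o(b)}$, which
suffices for $N\neq 3$. Let $N=3$. If $b\geq 6$, or if $\Delta$ has an orbit of
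at most three arcs, the estimate improves by a factor of two and again
suffices.

In the remaining case $n\leq 8$, and $\Delta$ is transitive on the six arcs of
the three edges. These edges then form a triangle or a matching. The three arcs
leaving a triangle would be permuted by $\Delta$, so we have a matching, and
its six ends form an orbit $W$. Now $o(b)=3$, and we show that
$|\Delta|\leq 12$. If $n=6$, then either the other edges form a hexagon or $H$
is the triangular prism; each of these has twelve automorphisms. If $n=8$, the
two vertices outside $W$ send four or six edges to $W$, equally many to each of
its vertices, and hence one to each. So $W$ induces a 2-regular graph with a
perfect matching. This is a hexagon, and $\Delta$ acts faithfully on it.
\end{proof}

For Theorem A, the most symmetric graphs need a separate argument.

\begin{lem}\label{transitive}
Let $n\geq 16$ and $\Gamma=\Aut H$. If every $\Gamma_v$ is transitive on the
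edges at $v$, then $|\Gamma|\leq\frac34n\cdot 2^{n/4}$.
\end{lem}

\begin{proof}
Let $Z$ be a shortest cycle, of length $\gamma$, and put
$\delta=\lfloor\gamma/2\rfloor$. Let $P$ be the subgroup fixing both ends of an
edge $e$ of $Z$, and let $K$ be the subgroup fixing $Z$ pointwise. Write
$[P:K]=2^r$ and $|K|=2^j$. Then $Z$ has $2^r$ images under $P$. A shortest
cycle is determined by any $\delta+1$ consecutive edges, so $r\leq\delta$.

We claim that $n\geq 4r+8$. This is clear for $r\leq 2$. For $r\geq 4$, count
the $2^{\delta+1}-2\geq 4r+8$ vertices within distance $\delta-1$ of $e$. If
$r=3$ and $\gamma\geq 7$, a ball of radius three has $22$ vertices. If $r=3$
and $\gamma=6$, the eight hexagons through $e$ give eight edges among the eight
vertices at distance two from $e$. This forces $n=14$, which is excluded. The
claim follows. If $j=0$, it gives
$|\Gamma|\leq 3n\cdot 2^r\leq\frac34n\cdot 2^{n/4}$. So assume $j\geq 1$.

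An {\em $s$-arc} is a walk of length $s$ without backtracking. Let $s\geq 1$ be
largest such that every $\Gamma_v$ is transitive on the $s$-arcs starting at
$v$. By maximality, the stabilizer of some $s$-arc fixes all neighbors of its
last vertex. Let $A$ be the orbit of that vertex. Reversing arcs, we see that
$\Gamma$ is transitive on the $s$-arcs ending in $A$, so they all have this
property. Form the chain of $K$, listing the vertices of $Z$ first. In a
connected subgraph containing $Z$, each vertex is the end of an $s$-arc. Hence
the chain never drops at a vertex of $A$, and so some vertex lies outside $A$.
Vertices with a common neighbor lie in the same orbit. Therefore $H$ is
bipartite, $A$ is a color class, and $|\Gamma|=\frac32n\cdot 2^{r+j}$.

If $\gamma=4$, then by transitivity every path of length two lies on a 4-cycle.
A vertex at distance $i\geq 2$ from a given vertex then has at least two
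neighbors at distance $i-1$, whence $n\leq 1+3+3+1$. So $\gamma=2\delta\geq 6$.

Now count the vertices of $A$. The group $K$ fixes $\delta$ of them on $Z$ and
$\delta$ more adjacent to $Z$; these are distinct because $Z$ is shortest. Each
of the first $j-1$ drops fixes two more. The involution that then remains
interchanges two vertices $a,a'\in A$ with a fixed common neighbor. As there
are no 4-cycles, a moved vertex has at most one fixed neighbor. So the other
two neighbors of $a$ are moved, and they have moved neighbors
$a_1,a_2\neq a$. Again because there are no 4-cycles, $a,a',a_1,a_2$ are
distinct. Thus $2\delta+2(j-1)+4\leq n/2$, and $r+j\leq n/4-1$ as required.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\Gamma=\Aut H$, and let $w$ be the largest weight. The size of each orbit
on the $3n$ arcs is a multiple of $|\Gamma|/w$. Hence
\begin{equation}\label{arcs}
|\Gamma|=3nw/k\quad\mbox{for some integer $k\geq 1$.}
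\end{equation}
If $k\geq 5$, Proposition \ref{quarter} gives
$|\Gamma|\leq\frac35\sqrt2\,n\cdot 2^{n/4}<n\cdot 2^{n/4}$. If $k=4$, then
$3n/4=|\Gamma|/w$ is an integer, so $4\mid n$ and the proposition gives
$|\Gamma|\leq\frac34n\cdot 2^{n/4}$.

Let $k\leq 3$. By Lemma \ref{transitive} we may assume that some $\Gamma_v$
fixes an edge at $v$. Then $|\Gamma_v|\leq w\leq|\Gamma|/n$. So $H$ is
vertex-transitive, $|\Gamma|=nw$, and (\ref{intrans}) holds. We need
$w<2^{n/4}$. If all vertices are flat, then $w=1$ by Lemma \ref{clusters}.
Otherwise the stems form a perfect matching, and the clusters are the cycles
formed by the other edges. They have a common length $t$.
\begin{itemize}
\item If $t\geq 5$, Lemma \ref{clusters} gives $w\leq 2^{n/5}$.
\item If $t=4$, list the vertices cycle by cycle, going around each. The chain
can drop only at the first vertex of a cycle. It does not drop in the last
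cycle, which has no chord and so has all its vertices adjacent to earlier
cycles. Thus $w\leq 2^{n/4-1}$.
\item If $t=3$, contracting the triangles gives a 3-edge-connected cubic graph
with $n/3$ vertices, on which $\Gamma$ acts faithfully. Proposition
\ref{quarter} gives $w\leq 2^{(n/3+2)/4}<2^{n/4}$.\qedhere
\end{itemize}
\end{proof}

\section{The candidate graphs}

The graphs below are essentially those of \cite{ov}, built recursively. A
{\em branch} is a graph with one vertex of valence two, its {\em root}, and all
others of valence three. To {\em attach} a branch to a vertex is to join its
root to that vertex by a new edge. A {\em diamond} is $K_4$ minus an edge, and
its {\em tips} are its two vertices of valence two.

\begin{lem}\label{branches}
For each $h\geq 3$ there is a branch $R_h$ of genus $h$ with at least
$2^{o(h)}$ automorphisms.
\end{lem}

\begin{proof}
For $R_3$ and $R_4$, subdivide one edge of $K_4$ and of $K_{3,3}$. If $h\geq 5$
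is basic, attach two copies of $R_{h/2}$ to a new root. Otherwise write
$h=x+y$, where $y$ is the smallest term of a shortest expression of $h$. Then
$x\geq 3$ and $o(h)=o(x)+o(y)$. If $y\geq 3$, attach $R_x$ and $R_y$ to a new
root. If $y=2$, attach $R_x$ to a tip of a diamond. If $y=1$, expand the root
of $R_x$ into a triangle.
\end{proof}

\begin{defn}\label{candidates}
For $g\geq 9$, let $F(g)$ be the largest of the following numbers:
\begin{itemize}
\item $2^{o(g)}$;
\item $6\cdot 2^{3o(h)}$, if $g=3h$ or $g=3h+1$;
\item $12\cdot 2^{3o(h)}$, if $g=3h+2$;
\item $10\cdot 2^{5o(h)}$, if $g=5h+1$.
\end{itemize}
\end{defn}

\begin{prop}\label{sharp}
For $g\geq 9$ we have $F(g)=c(g)\cdot 2^{o(g)}$, and some cubic graph of genus
$g$ has at least $F(g)$ automorphisms.
\end{prop}

\begin{proof}
All values of $l$ are read off from Lemma \ref{digits}. Write $g=3h+s$ with
$s\in\{0,1,2\}$, and put $d=l(g)-l(s)$, so that $d\leq l(3h)\leq 2l(h)$. The
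second or third number in the definition, divided by $2^{o(g)}$, is
$3\cdot 2^{d+1-3l(h)}$. This can exceed one only in the following cases.
\begin{itemize}
\item $h=2^m$ with $m\geq 2$. Here $d=1$, and the ratio is $\frac32$.
\item $h=3\cdot 2^m$. If $s=0$ or $m>s$, then $d=2$ and the ratio is $3$.
Otherwise $g\in\{10,11,19,20,38\}$, $d=1$, and the ratio is $\frac32$.
\item $l(h)=2$ and $d=l(3h)=4$, with ratio $\frac32$. Both terms of $h$ must be
divisible by three, so $3h=9(2^m+2^p)$ with $m\geq p$. Since $l\leq 3$ at
$18,27,45,81,153$, we need $m\geq p+5$. Then $l(g)=2+l(9\cdot 2^p+s)$, so $d=4$
exactly when $s=0$ or $p>s$.
\end{itemize}
For $g=5h+1$, the ratio for the last number is $5\cdot 2^{l(g)-5l(h)}$, and
$l(g)\leq 2l(h)+1$. It exceeds one exactly when $l(h)=1$ and $l(g)=3$, and it
is then $\frac54$. This means that $h=2^m$ with $m\geq 2$, or $h=3\cdot 2^m$
with $m\geq 1$. These genera are odd and have $l(g)=3$, whereas such genera in
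the list above have the form $9\cdot 2^m+1$. So the families do not overlap,
and $F(g)=c(g)\cdot 2^{o(g)}$.

For the second and third numbers, attach three copies of $R_h$ to a single
vertex, to the vertices of a triangle, or to the vertices of valence two of
$K_{2,3}$. For the last, which matters only when $h\geq 4$, attach five copies
to a pentagon. To reach $2^{o(g)}$, write $g=x+y$, where $x$ is the largest
term of a shortest expression of $g$. Then $x\geq 3$ and $o(g)=o(x)+o(y)$. If
$y\geq 3$, join the roots of $R_x$ and $R_y$. If $y=0$, join the roots of two
copies of $R_{x/2}$. If $y=2$, attach two such copies to the tips of a diamond.
If $y=1$ and $x\geq 12$, attach four copies of $R_{x/4}$ to a square. This
leaves only $g=9$, where the second number is the largest.
\end{proof}

\section{Reduction to a core}

A graph is {\em subcubic} if all its valences are at most three.

\begin{lem}\label{core}
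Let $G$ be a subcubic graph and let $\Gamma\leq\Aut G$. There is a
$\Gamma$-invariant family of disjoint connected subgraphs, called {\em pieces},
such that $G$ has one of the following forms:
\begin{enumerate}[I.]
\item two pieces joined by an edge;
\item a vertex and at most three pieces, each joined to it by one edge;
\item $t\geq 2$ pieces joined in a ring by $t$ edges, where $\Gamma$
interchanges the two pieces if $t=2$;
\item a 3-edge-connected cubic multigraph $H$, either simple or a triple edge,
in which some edges $uv$ (possibly none) have been replaced by a piece joined
to $u$ and to $v$ by one edge each.
\end{enumerate}
\end{lem}

\begin{proof}
Call two vertices equivalent if no set of at most two edges separates them.
Form a multigraph $\bar G$ by identifying each class to a point and discarding
loops. A set of vertices left by at most two edges is a union of classes. This
has two consequences. First, any two vertices of $\bar G$ are separated by at
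most two edges, so each block of $\bar G$ is a bridge or a cycle, possibly of
length two. Second, a connected induced subgraph of $\bar G$ left by at most
two edges has connected preimage in $G$, because each component of the preimage
is a union of classes. The pieces will be such preimages.

Suppose that $\Gamma$ preserves a class $K$ with at least two vertices. A
vertex of $K$ has valence three and lies on no bridge, since otherwise at most
two edges would separate it from the rest of $K$. So each component of
$\bar G-K$ is joined to $K$ by exactly two edges. Replacing each component and
its two edges by a single edge gives a cubic multigraph $H$ on $K$. A cut of at
most two edges in $H$ would give one in $G$ separating two vertices of $K$.
Hence $H$ is 3-edge-connected, and so it is simple or a triple edge. This is
form IV.

Suppose that there is no such class. The vertices and blocks of $\bar G$ form a
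tree under incidence. The group $\Gamma$ preserves its center and both kinds of
node, so it fixes a vertex or a block. A fixed bridge gives form I. A fixed
vertex is now a single vertex of $G$. It gives form II if all its edges are
bridges, and otherwise it lies on a unique cycle of $\bar G$, which is also
fixed. A fixed cycle gives form III. If its length is two, one of its two
classes has more than one vertex because $G$ is simple, so $\Gamma$ must
interchange them.
\end{proof}

The {\em core} is $H$ in form IV. In the other forms it is the edge, star or
cycle obtained by contracting each piece to a point.

\section{Proof of the Main Theorem}

For a subcubic graph $G$, let $\Aut^\circ G$ be the group of automorphisms
fixing every vertex of valence less than three. In view of Proposition
\ref{sharp}, the Main Theorem follows from the second part of the next
statement.

\begin{thmb}
Let $G$ be a subcubic graph of genus $g$.
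\begin{itemize}
\item If $G$ is not cubic, then $|\Aut^\circ G|\leq 2^{o(g)}$.
\item If $G$ is cubic and $g\geq 9$, then $|\Aut G|\leq F(g)$.
\end{itemize}
\end{thmb}

\begin{proof}
We use induction on the number of vertices; only the first part is needed as
the induction hypothesis. Apply Lemma \ref{core} to $\Gamma=\Aut^\circ G$. Let
the pieces $X_i$ have genera $h_i$ and let the core have genus $b$, so that
$g=b+\sum h_i$.

Let $\Delta$ be the group induced by $\Gamma$ on the arcs of the core. The
kernel fixes both ends of every edge outside the pieces, so it embeds in
$\prod\Aut^\circ X_i$. The pieces are smaller than $G$ and are not cubic.
Therefore
\begin{equation}\label{product}
|\Gamma|\leq|\Delta|\prod|\Aut^\circ X_i|\leq|\Delta|\cdot 2^{\sum o(h_i)}.
\end{equation}

If $\Gamma$ moves a piece, all vertices of that piece have valence three in
$G$. At most two edges leave it, so it has positive genus. Let
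$N_1,N_2,\dots$ be the sizes of the orbits of pieces. Lemma \ref{ineq}(a) now
gives $o(g)\geq o(b)+\sum o(h_i)+\sum\nu(N_j)$. Hence $|\Gamma|\leq 2^{o(g)}$,
and we are done, whenever
\begin{equation}\label{enough}
|\Delta|\leq 2^{o(b)+\sum\nu(N_j)}.
\end{equation}

{\bf Case 1: form I.} Either $\Delta$ is trivial, or it has order two and
interchanges the pieces. So (\ref{enough}) holds.

{\bf Case 2: form II, or form IV with $H$ a triple edge.} Here $b=0$ or $b=2$.
Let $\Sigma\leq S_3$ be the group induced on the edges of the core, so that
$|\Delta|\leq 2^{o(b)}|\Sigma|$. Each edge moved by $\Sigma$ carries a piece;
for the triple edge, this is because $G$ is simple. So (\ref{enough}) holds if
$|\Sigma|\leq 2$. Otherwise three pieces of some genus $h$ form an orbit. Then
$G$ is cubic, $g=3h+b$, and (\ref{product}) gives
$|\Gamma|\leq 6\cdot 2^{o(b)+3o(h)}\leq F(g)$.

{\bf Case 3: form III.} Here $\Delta$ lies in the dihedral group of order $2t$.
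Let $N$ be the number of rotations in $\Delta$, so that $|\Delta|\leq 2N$.

If $N\geq 3$, then $G$ is cubic and $g=Nh+1$, where $h$ is the total genus of
$t/N$ consecutive pieces. By (\ref{product}),
$|\Gamma|\leq 2N\cdot 2^{No(h)}$. For $N=3,5$ this is at most $F(g)$ by
definition. For the other values it is at most $2^{o(g)}$ by Lemma
\ref{ineq}(a) and (b).

If $N\leq 2$, then $|\Delta|\in\{1,2,4\}$. If $|\Delta|=2$, there is an orbit of
two pieces. If $|\Delta|=4$ and $t>2$, the half-turn moves every piece, so
there is an orbit of size four or there are two of size two. Thus
(\ref{enough}) holds unless $t=2$ and $|\Delta|=4$.

In that case the two pieces are interchanged, so $G$ is cubic and $g=2h+1$,
where $h\geq 4$ is the genus of a piece $X$. Since $G$ is simple, the two ring
edges have distinct ends in $X$. Some automorphism of $X$ interchanges these
ends, because $|\Delta|=4$. Join both to a new vertex. The resulting graph $X'$
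has genus $h+1$, and $|\Aut^\circ X'|=2|\Aut^\circ X|$. Applying the induction
hypothesis to both $X$ and $X'$ gives
\[
|\Aut^\circ X|\leq 2^{h-\lambda},\qquad\mbox{where }
\lambda=\max\{l(h),l(h+1)\}.
\]
One of $h$ and $h+1$ is odd and at least five, so $\lambda\geq 2$. Also
$l(g)\leq l(h)+1\leq\lambda+1$. Therefore
\[
|\Gamma|\leq 4\cdot 2^{2h-2\lambda}=2^{g+1-2\lambda}\leq 2^{g-\lambda-1}
\leq 2^{o(g)}.
\]

{\bf Case 4: form IV with $H$ simple.} An orbit of pieces corresponds to an
orbit of edges of $H$ of the same size. So if there is any piece,
(\ref{enough}) follows from Corollary \ref{orbit}.

Otherwise $G=H$, and Theorem A gives $|\Gamma|<(2g-2)\,2^{(g-1)/2}$. For
$g\geq 12$ we are done by Lemma \ref{ineq}(d). For $g=9$ and $g=11$ this bound
is $256$ and $640$, while $F(g)$ is $384$ and $768$. For $g=10$ it is less than
$408$, and by (\ref{arcs}) the only primes dividing $|\Gamma|$ are two and
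three. The next such number after $384$ is $432$, so
$|\Gamma|\leq 384=F(10)$.
\end{proof}

\end{document}
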